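\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\fpl}{(-\Delta_p)^s}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\rb}{\bar\rho}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,{\rm d}}

\title[Lipschitz regularity in the full range]{Lipschitz regularity for the fractional $p$-Laplacian with gradient terms in the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an interior Lipschitz estimate for viscosity solutions of
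\[
\fpl u+H(x,\nabla u)=f,\qquad H(x,\xi)\ge\theta|\xi|^m-\theta_1,
\]
for every $p>1$, $s\in(0,1)$ and $m>0$. This removes the restriction ``$sp>p-2$ or $p<m+1$'' from a theorem of Biswas, Sen and Topp. If $sp\ne p-1$, the estimate depends on $f$ only through its supremum, and the coefficients of $H$ need only be continuous. If $sp=p-1$, conditions of Dini type suffice, while continuity of $f$ does not. For Lipschitz data the method also applies to a class of non-coercive Hamiltonians that contains $H=0$. In particular, fractional $p$-harmonic functions are locally Lipschitz for all $s$ and $p$, including the range $sp\le p-2$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the interior regularity of viscosity solutions of
\begin{equation}\label{main}
\fpl u+H(x,\nabla u)=f\quad\text{in }B_2\subset\Rn,
\end{equation}
where $n\ge1$, $p>1$, $s\in(0,1)$, $f\in C(\bar B_2)$ and
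\[
\fpl u(x)={\rm PV}\int_{\Rn}|u(x)-u(x+z)|^{p-2}\big(u(x)-u(x+z)\big)\frac{\dd z}{|z|^{n+sp}}.
\]
We use two conditions on $H\in C(\bar B_2\times\Rn)$. As usual, $H_+=\max\{H,0\}$.
\begin{itemize}
\item[(H1)] There is a continuous nondecreasing function $\mu$ with $\mu(0)=0$ such that
\[
|H(y,\zeta)-H(x,\xi)|\le\mu\Big(|x-y|+\frac{|\xi-\zeta|}{|\xi|}\Big)\big(1+H_+(x,\xi)\big)
\]
whenever $x,y\in\bar B_2$, $|\xi|\ge1$ and $|\xi-\zeta|\le|\xi|/2$.
\item[(H2)] $H(x,\xi)\ge\theta|\xi|^m-\theta_1$ for some $m,\theta,\theta_1>0$.
\end{itemize}
Both hold for $H=\langle \mathsf a(x)\xi,\xi\rangle^{m/2}$ with $\mathsf a$ continuous and positive definite. If $m>1$, one may add a drift $\mathsf b(x)\cdot\xi$ with $\mathsf b$ continuous. Condition (H1) also holds for $H=0$.

Biswas, Sen and Topp \cite{BST} studied \eqref{main} for $m>1$, under (H2) and the condition
\begin{equation}\label{old}
|H(x,\xi_1+\xi_2)-H(y,\xi_1)|\le C_R\big[|x-y|(1+|\xi_1|^m)+|\xi_2|(1+|\xi_1|^{m-1}+|\xi_2|^{m-1})\big]
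\end{equation}
for $|x|,|y|,|\xi_2|\le R$. Their hypotheses imply (H1) with $\mu(r)=\Lambda r$. Indeed, applying \eqref{old} in steps of length at most one along the segment $[\xi,\zeta]$ bounds the left side of (H1) by $C(|x-y|+|\xi-\zeta|/|\xi|)|\xi|^m$, and (H2) gives $|\xi|^m\le C(1+H_+)$.

Let $L^{p-1}_{sp}(\Rn)$ be the space of measurable $u$ with $\int|u|^{p-1}(1+|z|)^{-n-sp}\dd z<\infty$. We measure the size of $u$ by
\[
A=\sup_{B_2}|u|+\Big(2^{sp}\int_{|z|\ge2}\frac{|u(z)|^{p-1}}{|z|^{n+sp}}\dd z\Big)^{\frac1{p-1}},
\]
and we write $\omega_f$ for the modulus of continuity of $f$. We begin with a simple result on subsolutions.

\begin{thm}\label{T1}
Let $sp<p-1$ and let {\rm (H2)} hold with $m>sp$. Then every viscosity subsolution of \eqref{main} with $A<\infty$ is Lipschitz in $\bar B_1$, with a constant depending only on $n,s,p,m,\theta,\theta_1,A$ and $\|f\|_\infty$.
\end{thm}

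The main result covers all values of $s$, $p$ and $m$.

\begin{thm}\label{T2}
Let $p>1$, $s\in(0,1)$, $m>0$, and assume {\rm (H1)} and {\rm (H2)}. Let $u\in C(\bar B_2)\cap L^{p-1}_{sp}(\Rn)$ be a viscosity solution of \eqref{main}.
\begin{itemize}
\item[(i)] If $sp\ne p-1$, then $\|u\|_{C^{0,1}(\bar B_1)}\le C$, where $C$ depends only on $n,s,p,H,A$ and $\|f\|_\infty$.
\item[(ii)] If $sp=p-1$, the same bound holds, with $C$ depending also on $\omega_f$, provided that
\begin{equation}\label{dini}
\int_0^1\Big(\omega_f(r)+\mu(r)\log\frac1r\Big)\frac{\dd r}{r}<\infty .
\end{equation}
\end{itemize}
Condition {\rm (H2)} is not needed when $sp\ge p-1$.
\end{thm}

Thus, under the hypotheses of \cite{BST} on $H$ and $f$, the Lipschitz estimate holds with no restriction on the parameters. For Lipschitz data, (H2) can also be dropped when $sp<p-1$.

\begin{thm}\label{T3}
Let $p>1$ and $s\in(0,1)$. Assume {\rm (H1)} with $\mu(r)=\Lambda r$, let $f\in C^{0,1}(\bar B_2)$, and let $u\in C(\bar B_2)\cap L^{p-1}_{sp}(\Rn)$ be a viscosity solution of \eqref{main}. Then $u$ is Lipschitz in $\bar B_1$.

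If moreover $H=0$ and $f\in C^k(\bar B_2)$ for a positive integer $k>p-1-sp$, then
\begin{equation}\label{harm}
\|u\|_{C^{0,1}(\bar B_1)}\le C(n,s,p,k)\Big(A+\|f\|_{C^k(\bar B_2)}^{1/(p-1)}\Big).
\end{equation}
\end{thm}

Weak solutions of $\fpl u=0$ are continuous \cite{DKP} and are viscosity solutions \cite{KKL}. Hence \emph{fractional $p$-harmonic functions are locally Lipschitz for all $p>1$ and $s\in(0,1)$}.

The last theorem shows the limits of these results.

\begin{thm}\label{T4}
\leavevmode
\begin{itemize}
\item[(a)] Let $sp=p-1$, $m>0$ and $H=|\xi|^m$. For some $f\in C(\bar B_2)$, equation \eqref{main} has a bounded continuous solution that is not Lipschitz in $B_1$.
\item[(b)] Let $s<\gamma<\min\{1,\frac{sp}{p-1}\}$ and $m=\frac{sp-\gamma(p-1)}{1-\gamma}$. There is a continuous $H$ with $C^{-1}|\xi|^m\le H\le C|\xi|^m$ such that \eqref{main} with $f=0$ has a solution whose best H\"older exponent in $B_1$ is $\gamma$.
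\item[(c)] Let $1<m\le sp$ and $m(p-1-sp)>p-1$. There is an $H$ satisfying \eqref{old} such that \eqref{main} with $f=0$ has a solution whose best H\"older exponent in $B_1$ is $\frac{sp-m+1}{p-m-1}<1$.
\item[(d)] Let $sp<p-1$, $m>0$ and $H=|\xi|^m$. For some $f\in C(\bar B_2)$, which is Lipschitz if $sp<p-2$, equation \eqref{main} has a solution that is not differentiable at $0$.
\item[(e)] Estimate \eqref{harm} is false for every positive integer $k<p-1-sp$.
\end{itemize}
\end{thm}

By (a), the case $sp=p-1$ in Theorem~\ref{T2} is a true exception. By (b), (H1) cannot be replaced by a growth condition. By (c), the exponent in \cite[Theorem~1.3]{BST}, which assumes only \eqref{old}, is optimal for those parameters. So an improvement of it has to use more than \eqref{old}. The table compares our results with the earlier ones.

\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}
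\hline
\textbf{Case}&\textbf{Earlier result}&\textbf{This article}\\ \hline
Subsolutions, $sp<m\le p-1$&$C^{0,\gamma}$, $\gamma<1$ \cite{BST}&Lipschitz\\ \hline
$1<m\le sp\le p-2$&$C^{0,\gamma}$, $\gamma<\frac{sp-m+1}{p-m-1}$, $f\in C^{0,1}$ \cite{BST}&Lipschitz, $f$ continuous\\ \hline
$1<m\le sp$, $\;p-2<sp<p-1$&Lipschitz, $f\in C^{0,1}$ \cite{BST}&Lipschitz, $f$ continuous\\ \hline
$m>1$, $\;sp=p-1$&Lipschitz, $f\in C^{0,1}$ \cite{BST}&Lipschitz, $f$ Dini\\ \hline
$H=f=0$, $\;sp\le p-2$&$C^{0,\gamma}$, $\gamma<\frac{sp}{p-2}$ \cite{BDLMS,DKLN}&Lipschitz\\ \hline
\end{tabular}
\end{center}
\medskip

For second order equations, gradient bounds based on coercivity go back to Lions \cite{Lions}, and the regularity of subsolutions was studied by Capuzzo Dolcetta, Leoni and Porretta \cite{CDLP}. Ley and Nguyen \cite{LN} combined coercivity with ellipticity to treat Hamiltonians with merely continuous coefficients. For linear nonlocal operators see \cite{BKLT,BLT,BT24}, and the recent work \cite{CLLT} on $x$-dependent L\'evy measures.

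For $H=0$ and bounded $f$, Biswas and Topp \cite{BT25} reached the exponent $\min\{1,\frac{sp}{p-1}\}$ when $sp\neq p-1$. Xiao \cite{Xiao} showed that Dini continuity of $f$ is the exact condition for Lipschitz regularity when $sp=p-1$. Theorems~\ref{T2}(ii) and~\ref{T4}(a) are counterparts of that result with a gradient term. Fractional $p$-harmonic functions were known to be Lipschitz when $sp>p-2$ \cite{BS}, and $C^{1,\alpha}$ when in addition $p\ge2$ \cite{GJS}; see also \cite{GJ}. We know of no earlier Lipschitz result for them when $sp\le p-2$.

Like \cite{BST}, we use the Ishii--Lions method \cite{IL} in the nonlocal form of \cite{BCCI,BT25}. We add two observations. The first is that, at the maximum point of the doubling function, the subsolution inequality bounds $H$ by the quantity that measures the gain from the diffusion. By (H1), the difference of the two Hamiltonians is then negligible, whatever the value of $m$. This gives every H\"older exponent below $\min\{1,\frac{sp}{p-1}\}$ in one step. If $sp<p-1$, any coercive power dominates the diffusion on functions this regular, and the Lipschitz bound follows.

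The second observation concerns $sp\le p-2$, where the linearized operator has no positive order. We truncate the kernel at a scale that depends on the slope, and we move the translation from $u$ to the truncated kernel. The long range interactions, previously estimated as errors, then yield a positive term of order zero.

Several tools are borrowed. Localization by a weight that degenerates at the boundary is classical; see \cite{CDLP}. The pairing of jumps in Lemma~\ref{LI2} is an analytic form of the refined basic coupling of Luo and Wang \cite{LW}, and Xiao \cite{Xiao} uses a reflection for the same purpose. The second application of the Ishii--Lions argument when $sp>p-1$ follows \cite{LN,BST}. The use of higher order tails in Lemma~\ref{Lnorm} is related to \cite{DSV,GJ}.

Sections~\ref{S2}--\ref{S5} prove Theorems~\ref{T1}--\ref{T4}, in this order. The letters $c,C$ denote positive constants that may change at each occurrence.

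\section{Viscosity solutions and proof of Theorem~\ref{T1}}\label{S2}

From now on we write
\[
q=p-1,\qquad \sigma=sp\in(0,q+1),\qquad J(r)=|r|^{q-1}r,\qquad K(z)=|z|^{-n-\sigma}.
\]
We use the elementary inequalities
\begin{equation}\label{J}
c(|a|+|b|)^{q-1}(a-b)\le J(a)-J(b)\le C(|a|+|b|)^{q-1}(a-b)\qquad(a>b)
\end{equation}
and the following consequence of the definition of $A$:
\begin{equation}\label{tail}
\int_{|z|>r}|u(x)-u(x+z)|^qK(z)\dd z\le CA^qr^{-\sigma}\qquad(|x|\le\tfrac74,\ 0<r\le1).
\end{equation}
The notion of solution is that of \cite{KKL,BST}.

\begin{defi}\label{D}
A function $u$, upper semicontinuous in $\Omega$ and with $u_+\in L^{p-1}_{sp}(\Rn)$, is a viscosity subsolution in $\Omega$ if
\[
\fpl\psi_r(x_0)+H(x_0,\nabla\psi(x_0))\le f(x_0)
\]
whenever $B_r(x_0)\subset\Omega$ and an admissible $\psi\in C^2(B_r(x_0))$ touches $u$ from above at $x_0$. Here $\psi_r=\psi$ in $B_r(x_0)$ and $\psi_r=u$ elsewhere. Supersolutions are defined symmetrically, and a solution is both.
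\end{defi}

Every $\psi$ is admissible if $\nabla\psi(x_0)\ne0$ or $p>\frac2{2-s}$. In the remaining case \cite[Definition~3]{KKL} imposes a further condition, whose form plays no role here.

\begin{lem}\label{Lodd}
Let $\xi\ne0$, $\tau>0$, $0<\delta<r$ and $\tau r\le C_0|\xi|$. Then
\[
\Big|\int_{\delta<|z|<r}J(\xi\cdot z\pm\tau|z|^2)K(z)\dd z\Big|\le C(n,s,p,C_0)\,|\xi|^{q-1}\tau\,r^{q+1-\sigma}.
\]
\end{lem}

\begin{proof}
Subtract the odd function $J(\xi\cdot z)$. By \eqref{J}, the difference is at most $C(|\xi\cdot z|+\tau|z|^2)^{q-1}\tau|z|^2$ in absolute value. If $q\ge1$, bound the bracket above by $C|\xi||z|$. If $q<1$, bound it below by $|\xi\cdot z|$, and note that $|z_1|^{q-1}$ is integrable on the unit sphere. Now integrate in polar coordinates.
\end{proof}

\begin{lem}\label{Lvisc}
Let $u\in L^{p-1}_{sp}(\Rn)$ be a subsolution, and let $u-\psi$ have a local maximum at $x_0$, where $\psi$ is $C^2$ near $x_0$. Put $\xi=\nabla\psi(x_0)$, and assume $\xi\neq0$ or $p>2$. Then
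\begin{equation}\label{visc}
\limsup_{\delta\to0}\int_{|z|>\delta}J\big(u(x_0)-u(x_0+z)\big)K(z)\dd z\le f(x_0)-H(x_0,\xi).
\end{equation}
For a supersolution and a local minimum, the reverse inequality holds with $\liminf$.
\end{lem}

\begin{proof}
Use Definition~\ref{D} with $r=\delta$. The contribution of $B_\delta$ tends to $0$. For $\xi\ne0$ this follows from Lemma~\ref{Lodd}. For $\xi=0$ and $p>2$ it follows from $2q>\sigma$.
\end{proof}

The next lemma turns a H\"older bound into a Lipschitz bound.

\begin{lem}\label{Lup}
Let $\sigma<q$, assume {\rm (H2)}, and let $u$ be a subsolution of \eqref{main} with $A<\infty$. Suppose that $|u(x)-u(y)|\le N|x-y|^\gamma$ in $\bar B_{3/2}$, where
\[
0\le\gamma<\frac\sigma q,\qquad \frac{\sigma-\gamma q}{1-\gamma}<m.
\]
Then $u$ is Lipschitz in $\bar B_1$, with a constant depending only on $n,s,p,m,\theta,\theta_1,A,\|f\|_\infty,N,\gamma$.
\end{lem}

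\begin{proof}
Fix $y\in\bar B_1$ and $L>8A$. Suppose that $x\mapsto u(x)-u(y)-L|x-y|$ has a positive maximum over $\bar B_{3/2}$, at a point $\xb$. Then $0<|\xb-y|<\frac14$, and
\[
u(\xb+z)-u(\xb)\le\min\{L|z|,N|z|^\gamma\}\qquad(|z|\le\tfrac14).
\]
The test function $L|x-y|$ has a gradient of length $L$ at $\xb$. By \eqref{visc}, \eqref{tail} and (H2),
\[
\theta L^m-\theta_1-\|f\|_\infty-CA^q\le\int_{\Rn}\min\{L|z|,N|z|^\gamma\}^qK(z)\dd z
=CN^{\frac{q-\sigma}{1-\gamma}}L^{\frac{\sigma-\gamma q}{1-\gamma}}.
\]
This fails for large $L$, uniformly in $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Apply Lemma~\ref{Lup} with $\gamma=0$ and $N=2A$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S3}

In this section (H1) holds, $u\in C(\bar B_2)\cap L^{p-1}_{sp}(\Rn)$ is a solution, and $M=\sup_{B_2}|u|$.

\subsection{General strategy}\label{S31}
By a \emph{profile of order} $\gamma\in(0,1]$ we mean a concave function $\varphi$ on $[0,\infty)$, of class $C^1$ on $(0,\infty)$ and $C^2$ on $(0,1)$, such that on these respective intervals
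\begin{equation}\label{prof}
r^\gamma\le\varphi(r)\le2r^\gamma,\qquad \gamma r^{\gamma-1}\le\varphi'(r)\le2r^{\gamma-1},\qquad|\varphi''(r)|\le r^{\gamma-2}.
\end{equation}
We measure its concavity by
\[
\varepsilon(r)=2-\frac{\varphi(2r)}{\varphi(r)}\in[0,1].
\]
In Sections~\ref{S31} and~\ref{S32}, constants are independent of the parameter $L$ below and depend on $\varphi$ only through $\gamma$. In Section~\ref{S31} they depend only on $n$ and $\gamma$.

Let $R\in\{\frac54,\frac74\}$ and $\rho(x)=(R^2-|x|^2)/16$. In $B_R$ we have
\[
\rho\le\tfrac14,\qquad|\nabla\rho|\le\tfrac14,\qquad\rho(x)\le\tfrac14(R-|x|).
\]
The equation will be used only in $B_R$. For $L\ge\max\{20M,1/\gamma\}$ define
\[
\phi(x,y)=L\varphi\Big(\frac{|x-y|}{\rho(x)}\Big),\qquad\Phi(x,y)=u(x)-u(y)-\phi(x,y),\qquad(x,y)\in B_R\times\bar B_2 .
\]
If $\Phi\le0$, then $[u]_{C^{0,\gamma}(\bar B_{R-1/4})}\le CL$. So we assume
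\begin{equation}\label{pos}
\kappa:=\sup\Phi>0
\end{equation}
and look for a contradiction when $L$ is large.

On the set $\{\Phi\ge\kappa/2\}$, the distance $|x-y|$ is bounded below by uniform continuity of $u$. Since $\phi\le2M$ there, $\rho(x)$ is bounded below too. Hence the supremum is attained at a point $(\xb,\yb)$ with $\xb\neq\yb$. Put
\[
h=\xb-\yb,\quad d=|h|,\quad\rb=\rho(\xb),\quad t=\frac d{\rb},\quad V=L\varphi(t),\quad W=u(\xb)-u(\yb)=V+\kappa .
\]
Then
\begin{equation}\label{small}
4d\le t\le t^\gamma\le\frac{2M}L\le\frac1{10}.
\end{equation}
In particular $t\to0$ as $L\to\infty$. The gradients of the two test functions are
\[
\zeta=-\nabla_y\phi(\xb,\yb)=\frac{L\varphi'(t)}{\rb}\frac hd,\qquad
\xi=\nabla_x\phi(\xb,\yb)=\zeta-t|\zeta|\nabla\rho(\xb).
\]
Both have length comparable to $V/d$. Moreover $|\xi|\ge1$ and $d+|\xi-\zeta|/|\xi|\le t$. So (H1) gives
\begin{equation}\label{Hdiff}
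\cH:=H(\yb,\zeta)-H(\xb,\xi)\le\mu(t)\big(1+H_+(\xb,\xi)\big).
\end{equation}
Write
\[
a(z)=u(\xb)-u(\xb+z),\qquad b(z)=u(\yb)-u(\yb+z).
\]
Lemma~\ref{Lvisc}, applied at $\xb$ and at $\yb$, yields
\begin{equation}\label{sub}
\limsup_{\delta\to0}\int_{|z|>\delta}\big(J(a)-J(b)\big)K\dd z\le f(\xb)-f(\yb)+\cH .
\end{equation}

We next record what maximality says about $a$ and $b$. Let $|z|\le\rb$. The points $\xb+z$ and $\yb+z$ lie in $B_{2\rb}(\xb)\subset B_R$, where $\rb/2\le\rho\le3\rb/2$. Moving one variable at a time gives
\begin{equation}\label{one}
a(z)\ge V-\phi(\xb+z,\yb),\qquad b(z)\le\phi(\xb,\yb+z)-V .
\end{equation}
For $|z|\le d/2$, the Hessians in $z$ of the right sides are bounded by $CV/d^2$, by \eqref{prof}. Therefore
\begin{equation}\label{taylor}
a(z)\ge-\xi\cdot z-\frac{CV}{d^2}|z|^2,\qquad b(z)\le-\zeta\cdot z+\frac{CV}{d^2}|z|^2\qquad(|z|\le d/2).
\end{equation}
Moving both variables gives
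\begin{equation}\label{both}
a(z)-b(z)\ge V-L\varphi\Big(\frac d{\rho(\xb+z)}\Big)\ge-CV\frac{|z|}{\rb}\qquad(|z|\le\rb).
\end{equation}
Finally, apply $\Phi\le\kappa$ to the pairs $\{\xb,\xb+z\}$ and $\{\yb,\yb+z\}$, in both orders. This gives
\begin{equation}\label{size}
|a(z)|+|b(z)|\le2\kappa+2L\varphi\Big(\frac{2|z|}{\rb}\Big)\le CW\Big(1+\frac{|z|}d\Big)^\gamma\qquad(|z|\le\rb).
\end{equation}

\subsection{Some key estimates}\label{S32}
In this subsection we assume
\begin{equation}\label{gam}
\gamma(q-1)<\sigma,
\end{equation}
and constants may also depend on $s,p,A$ and $\|f\|_\infty$. All terms will be compared with
\begin{equation}\label{E}
E:=W^qd^{-\sigma}\ge L^q\,t^{\gamma q-\sigma}\,\rb^{-\sigma}.
\end{equation}
Let $q_1=\min\{q,1\}$, $\beta=q_1/(2\sigma)$ and $\delta_1=t^\beta d/4$. We split the integral in \eqref{sub} into the parts $I_1,I_2,I_3$ over
\[
\{\delta<|z|<\delta_1\},\qquad\{\delta_1\le|z|\le\rb\},\qquad\{|z|>\rb\}.
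\]

\begin{lem}[Estimate of $I_1$]\label{LI1}
For every $\delta\in(0,\delta_1)$ we have $I_1\ge-CE\,t^{\beta(q+1-\sigma)}$.
\end{lem}

\begin{proof}
By \eqref{taylor}, the monotonicity of $J$ and Lemma~\ref{Lodd},
\[
I_1\ge-C(V/d)^{q-1}Vd^{-2}\delta_1^{q+1-\sigma}.
\]
The claim follows because $V\le W$.
\end{proof}

\begin{lem}[Estimate of $I_2$]\label{LI2}
There is $\nu_0=\nu_0(s,p,\gamma)>0$ such that $I_2\ge E\big(c\,\varepsilon(t)-Ct^{\nu_0}\big)$.
\end{lem}

\begin{proof}
We first bound the negative part of the integrand. By \eqref{J}, \eqref{both} and \eqref{size},
\[
\big(J(a)-J(b)\big)_-\le C(|a|+|b|)^{q-q_1}(a-b)_-^{q_1}\le CW^q\Big(1+\frac{|z|}d\Big)^{\gamma(q-q_1)}\Big(\frac{t|z|}d\Big)^{q_1}.
\]
The number $\alpha=\sigma-\gamma(q-q_1)$ is positive by \eqref{gam}. So the negative part contributes at most
\[
CE\,t^{q_1}\int_{t^\beta/4}^{1/t}(1+r)^{\gamma(q-q_1)}r^{q_1-\sigma-1}\dd r
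\le CE\Big(t^{q_1/2}+t^{\min\{q_1,\alpha\}}\log\frac1t\Big)\le CE\,t^{\nu_0},
\]
where $\nu_0=\frac12\min\{q_1,\alpha\}$.

For the positive part, let $\cU=B_{d/8}(-h/2)$ and $w=a-b$. The balls $\cU$ and $\cU+h$ are disjoint and lie in $\{3d/8\le|z|\le5d/8\}$. Let $z\in\cU$. Since $\yb+z+h=\xb+z$, two terms cancel in the sum $w(z)+w(z+h)$, and $\Phi\le\kappa$ gives
\begin{align*}
w(z)+w(z+h)&=2W-\big[u(\xb+z+h)-u(\yb+z)\big]\\
&\ge2W-\kappa-L\varphi\Big(\frac{2d}{\rho(\xb+z+h)}\Big)\ge\kappa+\varepsilon(t)V-C_1tV .
\end{align*}
If $\varepsilon(t)\le2C_1t$, the lemma already follows from the bound on the negative part. Otherwise, one point $z'\in\{z,z+h\}$ satisfies
\begin{equation}\label{gap}
w(z')\ge\tfrac12\kappa+\tfrac14\varepsilon(t)V\ge\tfrac14\varepsilon(t)W .
\end{equation}
By \eqref{one} and \eqref{prof}, both $a(z)$ and $-b(z+h)$ are at least $L(\varphi(t)-\varphi(3t/4))\ge cV$. Also $|a(z')|+|b(z')|\ge w(z')\ge\kappa/2$. Together with \eqref{size}, this shows
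\[
cW\le|a(z')|+|b(z')|\le CW .
\]
Hence $J(a(z'))-J(b(z'))\ge c\,\varepsilon(t)W^q$, by \eqref{J} and \eqref{gap}. This inequality therefore holds on a subset of $\cU\cup(\cU+h)$ of measure at least $|\cU|=cd^n$. On that set $K\ge d^{-n-\sigma}$, so the positive part contributes at least $c\,\varepsilon(t)E$.
\end{proof}

\begin{lem}[Estimate of $I_3$]\label{LI3}
We have $I_3\ge-CE\,t^{1+\sigma-\gamma q}$.
\end{lem}

\begin{proof}
Let $\tilde K=K\mathbf 1_{\{|z|>\rb\}}$. Since $b(z+h)=a(z)-W\le a(z)$, a change of variables gives
\[
I_3=\int_{\Rn}\big[J(a(z))\tilde K(z)-J(a(z)-W)\tilde K(z+h)\big]\dd z\ge-\int_{\Rn}|a(z)|^q\,|\tilde K(z)-\tilde K(z+h)|\dd z .
\]
The difference of the kernels vanishes for $|z|<\rb-d$ and is at most $CtK(z)$ for $|z|>\rb+d$. The shell in between has measure at most $Ct\rb^n$. There the difference is at most $\rb^{-n-\sigma}$, and $|a|\le2M$. By \eqref{tail} we get $I_3\ge-CA^qt\rb^{-\sigma}$. Now use \eqref{E}.
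\end{proof}

\begin{lem}[Estimate of $\cH$]\label{LH}
Let $\Gamma(t)=\int_{1/2}^{1/t}r^{\gamma q-\sigma-1}\dd r$. Then $\cH\le CE\,\mu(t)\Gamma(t)$.
\end{lem}

\begin{proof}
We bound $\int_{|z|>\delta}J(a)K\dd z$ from below. For $|z|<d/2$ we use \eqref{taylor} and Lemma~\ref{Lodd}. For $d/2\le|z|\le\rb$ we use \eqref{size}, and for $|z|>\rb$ we use \eqref{tail}. Then \eqref{visc} gives
\[
H(\xb,\xi)\le\|f\|_\infty+CE+CE\,\Gamma(t)+CA^q\rb^{-\sigma}.
\]
We have $\Gamma(t)\ge c\max\{1,t^{\sigma-\gamma q}\}$. By \eqref{E}, it follows that $E\,\Gamma(t)\ge c\rb^{-\sigma}\ge c$. Thus $1+H_+(\xb,\xi)\le CE\,\Gamma(t)$, and we conclude by \eqref{Hdiff}.
\end{proof}

By \eqref{gam} we have $1+\sigma-\gamma q>0$. Insert Lemmas~\ref{LI1}--\ref{LI3} in \eqref{sub} and divide by $E$. For some $\nu=\nu(s,p,\gamma)>0$ we obtain
\begin{equation}\label{key}
c\,\varepsilon(t)\le Ct^\nu+L^{-q}\,t^{\sigma-\gamma q}\,\omega_f(t)+\frac{\cH}E .
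\end{equation}

\subsection{H\"older and Lipschitz bounds}

\begin{lem}\label{Lhol}
Suppose that the equation holds in $B_{7/4}$, and let $0<\gamma<\min\{1,\sigma/q\}$. Then $[u]_{C^{0,\gamma}(\bar B_{3/2})}$ is bounded in terms of $n,s,p,\gamma,\mu,A$ and $\|f\|_\infty$. If $\sigma<q$ and $\mu(r)=\Lambda r$, this also holds for $\gamma=\sigma/q$.
\end{lem}

\begin{proof}
Take $R=\frac74$ and $\varphi(r)=r^\gamma$. Then \eqref{gam} holds and $\varepsilon=2-2^\gamma>0$. By \eqref{key} and Lemma~\ref{LH}, assumption \eqref{pos} implies
\[
c\le Ct^\nu+2L^{-q}\|f\|_\infty+C\mu(t)\Gamma(t).
\]
If $\gamma q<\sigma$, then $\Gamma$ is bounded. In the endpoint case, $\mu(t)\Gamma(t)=\Lambda t\log(2/t)$. In both cases the right side tends to $0$ as $L\to\infty$, by \eqref{small}. So \eqref{pos} fails for large $L$.
\end{proof}

Call $e:[0,1]\to[0,\infty)$ a \emph{Dini function} if it is continuous, nondecreasing and $\int_0^1e(r)\frac{\dd r}r<\infty$.

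\begin{lem}\label{Lcrit}
Let $\sigma>q-1$, $\gamma=1$ and $R=\frac54$. Suppose there is a Dini function $e_0$, independent of $L$ and of the profile, such that \eqref{pos} implies
\[
t^{\sigma-q}\omega_f(t)+\cH/E\le e_0(t).
\]
Then $[u]_{C^{0,1}(\bar B_1)}$ is bounded in terms of $n,s,p,A,\|f\|_\infty$ and $e_0$.
\end{lem}

\begin{proof}
Put $e_1(r)=r^\nu+e_0(r)$. By \eqref{key}, assumption \eqref{pos} implies $\varepsilon(t)\le C_2e_1(t)$ for every profile of order $1$. By dominated convergence we can choose $t_j\downarrow0$ with
\[
e_1(t_j)+\int_0^1e_1(\min\{r,t_j\})\frac{\dd r}r\le2^{-j}\qquad(j\ge1).
\]
Then $e(r)=\sum_{j\ge1}e_1(\min\{r,t_j\})$ is a Dini function. It satisfies $e\le1$, $\int_0^1e(r)\frac{\dd r}r\le1$, and $e\ge je_1$ on $[0,t_j]$. Define
\[
\varphi(0)=0,\qquad\varphi'(r)=1+\int_{\min\{r,1\}}^1e(\tau)\frac{\dd\tau}\tau .
\]
This is a profile of order $1$, and
\[
2\varphi(t)-\varphi(2t)\ge\int_0^t\big(\varphi'(t)-\varphi'(t+r)\big)\dd r\ge\int_0^te(t)\frac r{2t}\dd r=\frac{t\,e(t)}4 .
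\]
Hence $e(t)\le8\varepsilon(t)\le8C_2e_1(t)$. Fix $j>8C_2$. By \eqref{small}, $t\le t_j$ for large $L$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
\textbf{Case 1} ($\sigma<q$). Choose $\gamma<\sigma/q$ so close to $\sigma/q$ that $\sigma-\gamma q<m(1-\gamma)$. Apply Lemma~\ref{Lhol} and then Lemma~\ref{Lup}.

\smallskip
\noindent\textbf{Case 2} ($\sigma=q$). Take $\gamma=1$, so that $\Gamma(t)=\log(2/t)$. We have
\[
\mu(t)\log\frac1t\le2\int_0^{\sqrt t}\mu(r)\frac{\dd r}r=:\mu_1(t).
\]
By \eqref{dini} and Fubini's theorem, $\mu_1$ is a Dini function. By Lemma~\ref{LH}, Lemma~\ref{Lcrit} applies with $e_0=\omega_f+C\mu_1$.

\smallskip
\noindent\textbf{Case 3} ($\sigma>q$). For $|\eta|\ge1$, (H1) gives
\[
1+H_+(x,\tfrac32\eta)\le\big(1+\mu(\tfrac12)\big)\big(1+H_+(x,\eta)\big).
\]
Iterating, we find $m'>0$ such that $1+H_+(x,\eta)\le C|\eta|^{m'}$ for $|\eta|\ge1$. Choose $\gamma'\in(0,1)$ with $m'(1-\gamma')\le(\sigma-q)/2$. By Lemma~\ref{Lhol}, $[u]_{C^{0,\gamma'}(\bar B_{3/2})}\le C$.

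Now take $R=\frac54$ and any profile of order $1$. Then $|\xi|\le CW/d\le Cd^{\gamma'-1}$, so \eqref{Hdiff} gives $\cH\le Cd^{-(\sigma-q)/2}$. Since $W\ge d$, we have $E\ge d^{q-\sigma}$. Thus $\cH/E\le Ct^{(\sigma-q)/2}$, and Lemma~\ref{Lcrit} applies with $e_0(r)=Cr^{(\sigma-q)/2}$.

Cases 2 and 3 did not use (H2).
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S4}

For $\sigma\ge q$, the Lipschitz bound is contained in Theorem~\ref{T2}. For $q-1<\sigma<q$ and $\gamma=1$ we have $\Gamma(t)\le Ct^{\sigma-q}$. So Lemma~\ref{Lcrit} applies with $e_0(r)=Cr^{1+\sigma-q}$. In both cases the bound depends only on $n,s,p,H,A$ and $\|f\|_{C^{0,1}}$, and \eqref{harm} follows by homogeneity. For the rest of the section we assume
\[
\sigma\le q-1,\qquad\text{and we put}\quad\gamma_0=\sigma/q .
\]
In particular $q>1$, that is, $p>2$.

For a solution $u$ and $|x|\le\frac74$, let
\[
F(x,\tau)=\int_{|\eta|>2}J(\tau-u(\eta))K(\eta-x)\dd\eta-f(x).
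\]
Recall that $M=\sup_{B_2}|u|$, and set
\[
N=[u]_{C^{0,\gamma_0}(\bar B_{3/2})},\qquad
T=\sup_{|\tau|\le M}[F(\cdot,\tau)]_{C^{0,1}(\bar B_{3/2})},\qquad
\lambda=\min_{|\tau|\le M}\int_{\Rn}\frac{|\tau-u(\eta)|^{q-1}}{(1+|\eta|)^{n+\sigma}}\dd\eta .
\]
Here $N<\infty$ by Lemma~\ref{Lhol}, and $T<\infty$ because $f$ is Lipschitz and $A<\infty$. If $\lambda=0$, then $u$ is constant in $B_2$. So the next lemma proves the first assertion of Theorem~\ref{T3}.

\begin{lem}\label{Lzero}
If $\lambda>0$, then
\[
[u]_{C^{0,1}(\bar B_1)}\le C\Big(1+(1+\Lambda)M+\frac{N^q+T+\Lambda(1+\|f\|_\infty+N^q+A^q)}\lambda\Big),
\]
where $C$ depends only on $n,s,p$.
\end{lem}

\begin{proof}
All constants in this proof depend only on $n,s,p$. We use Section~\ref{S31} with $R=\frac54$ and $\varphi(r)=r$; Section~\ref{S32} is not needed. Let $\epsilon\in(0,\frac1{10})$ be a constant to be fixed, let $L\ge\max\{1,2M/\epsilon\}$, and assume \eqref{pos}. Put $G=L/\rb$, so that $V=Lt=Gd$. Define
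\[
r=\min\Big\{\rb,\Big(\frac N{\epsilon G}\Big)^{\frac1{1-\gamma_0}}\Big\},\qquad K_r(z)=\max\{r,|z|\}^{-n-\sigma}.
\]
Since $Gd\le W\le Nd^{\gamma_0}$, we have $d\le r$. We claim that
\begin{equation}\label{flat}
|a(z)|\le\epsilon G\max\{r,|z|\}\qquad\text{whenever }\xb+z\in B_2 .
\end{equation}
If $\max\{r,|z|\}\ge\rb$, this follows from $|a|\le2M\le\epsilon G\rb$. Otherwise $N=\epsilon Gr^{1-\gamma_0}$ and $|z|<\frac14$, and it follows from $|a(z)|\le N|z|^{\gamma_0}$.

We split $K=(K-K_r)+K_r$ in \eqref{sub}.

\smallskip
\noindent\underline{The singular part.}
We have $0\le K-K_r\le K\mathbf 1_{B_r}$ and $\gamma_0(q-1)+1-\sigma=1-\gamma_0$. By \eqref{J} and \eqref{both},
\begin{equation}\label{near}
\begin{aligned}
\int_{|z|>\delta}\big(J(a)-J(b)\big)(K-K_r)\dd z&\ge-C\int_{B_r}\big(N|z|^{\gamma_0}\big)^{q-1}\frac{V|z|}{\rb}K\dd z\\
&\ge-CN^{q-1}\,tG\,r^{1-\gamma_0}\ge-C\epsilon^{-1}N^qt .
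\end{aligned}
\end{equation}

\noindent\underline{The truncated part.}
Recall that $b(z+h)=a(z)-W$. A change of variables gives
\begin{multline*}
\int_{\Rn}\big(J(a)-J(b)\big)K_r\dd z-f(\xb)+f(\yb)\\
=\int_{|\xb+z|<2}\big[J(a)K_r(z)-J(a-W)K_r(z+h)\big]\dd z+F(\xb,u(\xb))-F(\yb,u(\yb)),
\end{multline*}
where $a=a(z)$. Because $d\le r$,
\[
K_r(z+h)\ge cK_r(z),\qquad|K_r(z+h)-K_r(z)|\le\frac{Cd}{\max\{r,|z|\}}K_r(z).
\]
Also $J(a)-J(a-W)\ge c|a|^{q-1}V$, by \eqref{J}. Using \eqref{flat}, we see that the integrand on the right equals
\[
\big(J(a)-J(a-W)\big)K_r(z+h)+J(a)\big(K_r(z)-K_r(z+h)\big)\ge(c-C\epsilon)V|a|^{q-1}K_r(z).
\]
We now fix $\epsilon$ so that $C\epsilon\le c/2$. For the exterior terms, add and subtract $F(\xb,u(\yb))$. This gives
\[
F(\xb,u(\xb))-F(\yb,u(\yb))\ge cV\int_{|\xb+z|>2}|a|^{q-1}K_r\dd z-Td .
\]
Let $\Theta=\int_{\Rn}|a|^{q-1}K_r\dd z$, and note that $c\lambda\le\Theta<\infty$. Insert the last two bounds and \eqref{near} in \eqref{sub}, use \eqref{Hdiff}, and divide by $t$. The result is
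\begin{equation}\label{zero}
cL\Theta\le CN^q+T+\Lambda\big(1+H_+(\xb,\xi)\big).
\end{equation}

\noindent\underline{The Hamiltonian.}
By \eqref{visc}, $H(\xb,\xi)\le\|f\|_\infty+\int_{\Rn}a_-^qK\dd z$. For $|z|<r$, inequality \eqref{one} gives $a_-\le CG|z|$. So $B_r$ contributes at most
\[
CG^qr^{q-\sigma}=C(Gr^{1-\gamma_0})^q\le CN^q .
\]
The set $\{|z|\ge r,\ |\xb+z|<2\}$ contributes at most $2M\Theta$, and the rest contributes at most $CA^q$. Hence \eqref{zero} becomes
\[
(cL-2\Lambda M)\Theta\le C\big(N^q+T+\Lambda(1+\|f\|_\infty+N^q+A^q)\big).
\]
Since $\Theta\ge c\lambda$, this is impossible when $L$ exceeds a bound of the stated form.
\end{proof}

To prove \eqref{harm} we must remove the dependence on $\lambda$. We first treat normalized solutions. In the next lemma the usual tail may be arbitrarily large; only a tail of higher order is controlled.

\begin{lem}\label{Lnorm}
Let $k\ge1$, $f\in C^k(\bar B_2)$, and let $u\in C(\bar B_2)\cap L^{p-1}_{sp}(\Rn)$ solve $\fpl u=f$ in $B_2$. Suppose that
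\[
u(0)=0,\qquad\max_{\bar B_1}|u|=1,\qquad\max_{\bar B_2}|u|\le2,\qquad
\|D^kf\|_\infty+\int_{|\eta|>2}\frac{|u(\eta)|^q}{|\eta|^{n+\sigma+k}}\dd\eta\le C_0 .
\]
Then $[u]_{C^{0,1}(\bar B_1)}\le C(n,s,p,k,C_0)$.
\end{lem}

\begin{proof}
Let $Q=1+\int_{|\eta|>2}|u|^{q-1}K\dd\eta$. By Lemma~\ref{Lzero} with $\Lambda=0$, it suffices to prove
\[
T\le CQ,\qquad N^q\le CQ,\qquad\lambda\ge cQ .
\]

\noindent\underline{Bound for $T$.}
Put $g=F(\cdot,0)$ and $S=\max_{\bar B_{7/4}}|g|$. Differentiating the kernel and using \eqref{J}, we find
\begin{equation}\label{Fg}
\|D^kg\|_{L^\infty(B_{7/4})}\le C,\qquad\|F(\cdot,\tau)-g\|_{C^1(\bar B_{7/4})}\le CQ\quad(|\tau|\le2).
\end{equation}
By interpolation, $|\nabla g|\le C(1+S)$ in $B_{7/4}$. We claim that $S\le CQ$, and we may assume $S\ge1$. Then $|g|\ge S/2$ on some ball $B_{r_0}(x_1)\subset B_{7/4}$ with $r_0\ge c$. Replacing $(u,f)$ by $(-u,-f)$ if necessary, we may suppose $g\ge S/2$ there.

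The function $u(x)-5r_0^{-2}|x-x_1|^2$ attains its maximum over $\bar B_2$ at a point $x_2\in B_{r_0}(x_1)$. Hence $u(\eta)-u(x_2)\le C|\eta-x_2|$ for $\eta\in B_2$. As $p>2$, Lemma~\ref{Lvisc} applies at $x_2$. Since $\sigma<q$, it gives
\[
F(x_2,u(x_2))\le\int_{B_2}\big(u(\eta)-u(x_2)\big)_+^qK(\eta-x_2)\dd\eta\le C .
\]
By \eqref{Fg}, $S/2\le g(x_2)\le CQ$, which proves the claim. It follows that
\begin{equation}\label{FQ}
\|F(\cdot,\tau)\|_{C^1(\bar B_{7/4})}\le CQ\qquad(|\tau|\le2).
\end{equation}
In particular $T\le CQ$.

\smallskip
\noindent\underline{Bound for $N$.}
By Definition~\ref{D}, the function $\tilde u=u\mathbf 1_{\bar B_2}$ solves $\fpl\tilde u=\tilde f$ in $B_{7/4}$, where
\[
\tilde f(x)=-F(x,u(x))+J(u(x))\int_{|\eta|>2}K(\eta-x)\dd\eta .
\]
This function is continuous on $\bar B_{7/4}$, and $|\tilde f|\le CQ$ by \eqref{FQ}. Lemma~\ref{Lhol}, applied to $Q^{-1/q}\tilde u$, gives $N^q\le CQ$.

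\smallskip
\noindent\underline{Bound for $\lambda$.}
For $|\tau|\le2$ we have $|\tau-u|^{q-1}\ge c|u|^{q-1}-C$, so $\lambda\ge cQ-C$. This suffices when $Q$ exceeds a large constant. Otherwise $N\le C$. Since $u(0)=0$ and $\max_{\bar B_1}|u|=1$, for each $\tau$ there is a point of $\bar B_1$ where $|u-\tau|\ge\frac12$. Then $|u-\tau|\ge\frac14$ on a ball of radius $c$. Hence $\lambda\ge c$, and again $\lambda\ge cQ$.
\end{proof}

\begin{proof}[Proof of \eqref{harm}]
By homogeneity we may assume $A\le1$ and $\|f\|_{C^k}\le1$. Fix $x_0\in\bar B_1$ and let
\[
O(r)=\max_{\bar B_r(x_0)}|u-u(x_0)|\le2\qquad(0<r\le1).
\]
It suffices to show $O(r)\le Cr$. If $O(r)<8r$ for all $r$, we are done. Otherwise let $r_*$ be the largest radius with $O(r_*)\ge8r_*$. Then $r_*\le\frac14$ and $O(r_*)=8r_*$. The function
\[
v(x)=\frac{u(x_0+r_*x)-u(x_0)}{8r_*}
\]
satisfies $v(0)=0$, $\max_{\bar B_1}|v|=1$, and $|v(x)|\le\max\{1,|x|\}$ for $|x|\le1/r_*$. It solves
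\[
\fpl v=8^{-q}r_*^{\sigma-q}f(x_0+r_*\,\cdot)\quad\text{in }B_2 .
\]
Since $k>q-\sigma$, the derivatives of order $k$ of the right side are bounded by $Cr_*^{k+\sigma-q}\le C$. For the same reason, and by \eqref{tail},
\[
\int_{|\eta|>2}\frac{|v|^q}{|\eta|^{n+\sigma+k}}\dd\eta\le\int_{|\eta|>2}|\eta|^{q-n-\sigma-k}\dd\eta
+r_*^{k+\sigma-q}\int_{|z|>1}|u(x_0+z)-u(x_0)|^qK\dd z\le C .
\]
Lemma~\ref{Lnorm} now gives $O(r)\le Cr$ for $r\le r_*$. For $r>r_*$ we have $O(r)<8r$ by the choice of $r_*$.
\end{proof}

\section{Proof of Theorem~\ref{T4}}\label{S5}

The examples in (a)--(c) have the form $u(x)=U(x_1)$, where $U\in C(\R)\cap C^2(\R\setminus\{0\})\cap L^{p-1}_{sp}(\R)$ and
\[
U(0)=0,\qquad U'>0\ \text{ in }\R\setminus\{0\},\qquad\lim_{y\to0}U(y)/y=\infty .
\]
For $x_1\ne0$, integration in the other variables gives $\fpl u(x)=c_n\cD U(x_1)$. Here $c_n=c_n(\sigma)>0$ and
\[
\cD U(x)={\rm PV}\int_\R\frac{J(U(x)-U(y))}{|x-y|^{1+\sigma}}\dd y .
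\]
Fubini's theorem applies because the integral converges absolutely after symmetrization in $z$, by the proof of Lemma~\ref{Lodd}. The function $\cD U$ is continuous away from $0$. No $C^2$ function touches $u$ from above or from below at a point of $\{x_1=0\}$. So $u$ is a viscosity solution as soon as the equation holds pointwise for $x_1\ne0$.

\begin{proof}[Proof of {\rm (a)}]
Here $\sigma=q$. Let $\ell(y)=\log(1/|y|)$ and $g(y)=\log\ell(y)$. For $0<|y|\le y_0$ define
\[
U(y)=yS(y),\qquad S(y)^q=g(y)^q+\frac{m\,g(y)^{m-1}}{c_n\,\ell(y)}\mathbf 1_{\{y>0\}}.
\]
Differentiation shows that
\begin{equation}\label{asym}
|S(y)-g(y)|+|U'(y)-g(y)|+|yU''(y)|\le C\ell(y)^{-3/4}.
\end{equation}
Take $y_0$ so small that $S,U'\ge1$. Extend $U$ to a bounded function with the properties listed above. We show that $c_n\cD U+(U')^m$ has a finite limit at $0$. Its continuous extension, as a function of $x_1$, is then the required $f$.

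Let $x\to0$. Write $\ell=\ell(x)$, $g=g(x)$ and $P(y)=\frac{U(x)-U(y)}{x-y}$, so that
\[
\cD U(x)={\rm PV}\int_\R\frac{P(y)^q}{x-y}\dd y .
\]
The part over $|y|\ge y_0$ converges as $x\to0$.

For $|y|\le\ell|x|$ we have $|U(y)-gy|\le C(|x|+|y|)\ell^{-3/4}$. Indeed, if $|y|\ge|x|/\ell$, then $|\ell(y)-\ell|\le\log\ell$ and we use \eqref{asym}. If $|y|<|x|/\ell$, then $|U(y)|+g|y|\le Cg|x|/\ell$ by monotonicity. We use this bound when $|y-x|\ge|x|/2$, and the bound on $U''$ otherwise. We obtain
\[
|P(y)-U'(x)|\le C\ell^{-3/4}\min\{1,|x-y|/|x|\}.
\]
Therefore
\[
\Big|{\rm PV}\int_{|y|\le\ell|x|}\frac{P(y)^q}{x-y}\dd y\Big|\le Cg^{q-1}\ell^{-3/4}\log\ell+U'(x)^q\log\frac{\ell+1}{\ell-1}\longrightarrow0 .
\]

For $\ell|x|<|y|<y_0$ we have $P(y)=S(y)+\frac{x(S(x)-S(y))}{x-y}$ and $1\le S(y)\le Cg$. Hence
\[
\frac{P(y)^q}{x-y}=-\frac{S(y)^q}y+O\Big(\frac{g^{q+1}|x|}{y^2}\Big).
\]
The error integrates to $O(g^{q+1}/\ell)=o(1)$. The main term integrates to
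\[
-\int_{\ell|x|}^{y_0}\frac{m\,g(y)^{m-1}}{c_n\,\ell(y)}\frac{\dd y}y=\frac{g(y_0)^m-g(\ell|x|)^m}{c_n}=\frac{g(y_0)^m-g^m}{c_n}+o(1).
\]
Since $U'(x)^m=g^m+o(1)$ by \eqref{asym}, the limit exists.
\end{proof}

\begin{proof}[Proof of {\rm (b)}]
Let $U_\epsilon(y)=y_+^\gamma-\epsilon y_-^\gamma$. This function lies in the tail space because $\gamma q<\sigma$. We use the fact that $\cD(y_+^s)=0$ on $(0,\infty)$, proved in \cite[Section~3]{IMS}. By convexity, $1-y_+^\gamma<\frac\gamma s(1-y_+^s)$ for $y\ne1$. So $\cD U_0(1)<0$, and clearly $\cD U_0(-1)<0$.

Since $\cD U_\epsilon(\pm1)\to\cD U_0(\pm1)$ as $\epsilon\to0$, we can fix $\epsilon>0$ with $\cD U_\epsilon(\pm1)<0$. The functions $\cD U_\epsilon$ and $(U_\epsilon')^m$ are both positively homogeneous of degree $\gamma q-\sigma$. Hence there are $\theta_\pm>0$ with
\[
c_n\cD U_\epsilon+\theta_\pm(U'_\epsilon)^m=0\qquad\text{for }\pm y>0 .
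\]
Let $\chi$ be continuous and monotone, equal to $\theta_-$ on $(-\infty,0]$ and to $\theta_+$ on $[\gamma^{1/(1-\gamma)},\infty)$. Then $U_\epsilon(x_1)$ solves \eqref{main} with $f=0$ and
\[
H(x,\xi)=\chi\big(x_1|\xi|^{1/(1-\gamma)}\big)|\xi|^m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm (c)}]
Let $\gamma=\frac{\sigma-m+1}{q-m}$. The hypotheses give $0<\gamma<\sigma/q<1$. Take $U(y)=|y|^{\gamma-1}y$. By oddness and homogeneity, $c_n\cD U(y)=c_0\,y|y|^{\gamma q-\sigma-1}$ for some $c_0\in\R$. Since $\gamma q-\sigma-1=m(\gamma-1)$, the equation holds with $f=0$ and $H(x,\xi)=-c_0\gamma^{-m}x_1|\xi|^m$. This Hamiltonian satisfies \eqref{old}.
\end{proof}

\begin{proof}[Proof of {\rm (d)}]
Let $u(x)=-\min\{|x|,3\}$ and $f=\fpl u+1$. As $\sigma<q$, the integral converges absolutely and $f$ is continuous. By \eqref{J}, the integrands at $x$ and $y$ differ by at most $C|x-y|\min\{1,|z|\}^{q-1}K(z)$. So $f$ is Lipschitz if $\sigma<q-1$.

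The equation holds classically in $B_2\setminus\{0\}$. No test function touches $u$ from below at $0$. One that touches from above satisfies $|\nabla\psi(0)|\le1$ and $\fpl\psi_r(0)\le\fpl u(0)$. Thus $u$ is a solution.
\end{proof}

\begin{proof}[Proof of {\rm (e)}]
Let $0\ne\chi\in C_c^\infty(B_1)$. Since $k<q$, the $x$-derivatives of $J(\chi(x)-\chi(x+z))$ of order at most $k$ are continuous and bounded by $C\min\{1,|z|\}^q$. As $\sigma<q$, the function $g=\fpl\chi$ has bounded continuous derivatives up to order $k$.

For $0<r<1$, the function $u_r=r^{(\sigma+k)/q}\chi(\cdot/r)$ solves $\fpl u_r=r^kg(\cdot/r)$. The right side of \eqref{harm} stays bounded as $r\to0$. But $\|\nabla u_r\|_\infty=c\,r^{(\sigma+k-q)/q}\to\infty$.
\end{proof}

\begin{rem}
Two endpoint questions are not settled here. We do not know whether the logarithm in \eqref{dini} is necessary, or whether \eqref{harm} holds with $k=p-1-sp$ when this number is a positive integer.
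\end{rem}

\begin{thebibliography}{99}

\bibitem{BCCI} G. Barles, E. Chasseigne, A. Ciomaga and C. Imbert. Lipschitz regularity of solutions for mixed integro-differential equations. \emph{J. Differential Equations} 252, 6012--6060, 2012.

\bibitem{BKLT} G. Barles, S. Koike, O. Ley and E. Topp. Regularity results and large time behavior for integro-differential equations with coercive Hamiltonians. \emph{Calc. Var. Partial Differential Equations} 54, 539--572, 2015.

\bibitem{BLT} G. Barles, O. Ley and E. Topp. Lipschitz regularity for integro-differential equations with coercive Hamiltonians and application to large time behavior. \emph{Nonlinearity} 30, 703--734, 2017.

\bibitem{BS} A. Biswas and A. Sen. Improved H\"older regularity of fractional $(p,q)$-Poisson equation with regular data. arXiv:2507.09920, 2025.

\bibitem{BST} A. Biswas, A. Sen and E. Topp. Lipschitz regularity for fractional $p$-Laplacian with coercive gradients. arXiv:2604.07489, 2026.

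\bibitem{BT24} A. Biswas and E. Topp. Nonlocal ergodic control problem in $\R^d$. \emph{Math. Ann.} 390, 45--94, 2024.

\bibitem{BT25} A. Biswas and E. Topp. Lipschitz regularity of fractional $p$-Laplacian. \emph{Ann. PDE} 11, no.~27, 2025.

\bibitem{BDLMS} V. B\"ogelein, F. Duzaar, N. Liao, G. Molica Bisci and R. Servadei. Regularity for the fractional $p$-Laplace equation. \emph{J. Funct. Anal.} 289(9), 2025.

\bibitem{CDLP} I. Capuzzo Dolcetta, F. Leoni and A. Porretta. H\"older estimates for degenerate elliptic equations with coercive Hamiltonians. \emph{Trans. Amer. Math. Soc.} 362, 4511--4536, 2010.

\bibitem{CLLT} A. Ciomaga, T. M. L\^e, O. Ley and E. Topp. Improved regularity for nonlocal Hamilton--Jacobi equations with superlinear Hamiltonians. arXiv:2609.16918, 2026.

\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci. Local behavior of fractional $p$-minimizers. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33, 1279--1299, 2016.

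\bibitem{DKLN} L. Diening, K. Kim, H.-S. Lee and S. Nowak. Higher differentiability for the fractional $p$-Laplacian. \emph{Math. Ann.} 391, 5631--5693, 2025.

\bibitem{DSV} S. Dipierro, O. Savin and E. Valdinoci. Definition of fractional Laplacian for functions with polynomial growth. \emph{Rev. Mat. Iberoam.} 35, 1079--1122, 2019.

\bibitem{GJ} D. Giovagnoli and D. Jesus. H\"older gradient estimates for $(s,p)$-Poisson equations with measurable and H\"older data. arXiv:2610.12012, 2026.

\bibitem{GJS} D. Giovagnoli, D. Jesus and L. Silvestre. $C^{1+\alpha}$ regularity for fractional $p$-harmonic functions. arXiv:2509.26565, 2025.

\bibitem{IMS} A. Iannizzotto, S. Mosconi and M. Squassina. Global H\"older regularity for the fractional $p$-Laplacian. \emph{Rev. Mat. Iberoam.} 32, 1353--1392, 2016.

\bibitem{IL} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83, 26--78, 1990.

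\bibitem{KKL} J. Korvenp\"a\"a, T. Kuusi and E. Lindgren. Equivalence of solutions to fractional $p$-Laplace type equations. \emph{J. Math. Pures Appl.} 132, 1--26, 2019.

\bibitem{LN} O. Ley and V. D. Nguyen. Lipschitz regularity results for nonlinear strictly elliptic equations and applications. arXiv:1607.03623, 2016.

\bibitem{Lions} P.-L. Lions. Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre. \emph{J. Anal. Math.} 45, 234--254, 1985.

\bibitem{LW} D. Luo and J. Wang. Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises. arXiv:1604.07206, 2016.

\bibitem{Xiao} Y. Xiao. Sharp moduli of continuity for the fractional $p$-Laplacian at the critical order. arXiv:2611.41398, 2026.

\end{thebibliography}

\end{document}
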